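\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsfonts}

\nolinenumbers

\title{Bicriteria approximation for directed {\em k}-edge-connectivity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Bicriteria approximation for directed {\em k}-edge-connectivity}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Design and analysis of algorithms}
\keywords{directed $k$-edge-connected subgraph, bicriteria approximation, iterative relaxation}

\def\FF{{\cal F}}
\def\II{{\cal I}}
\def\LL{{\cal L}}
\def\ZZ{{\cal Z}}
\def\eps{\varepsilon}
\def\empt{\emptyset}
\def\sem{\setminus}
\def\subs{\subseteq}
\def\kECSS{{\sc $k$-ECSS}}
\def\DECSS{{\sc Directed $k$-ECSS}}

\begin{document}

\maketitle

\begin{abstract}
The {\sc Directed $k$-Edge-Connected Spanning Subgraph} problem asks for a cheapest set of edges of a given digraph
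that contains $k$ edge-disjoint paths from every node to every other node. Each edge may be used once.
In undirected graphs, a recent line of work shows that the LP cost can be matched by giving up a constant number of the $k$ paths.
Those proofs use the symmetry of undirected cuts, and for digraphs the best known cost guarantee has remained $2$.

We show that a small additive loss suffices in digraphs as well.
For arbitrary nonnegative costs and any $\eps \in (0,1]$, our deterministic algorithm finds a subgraph of cost at most
$1+\eps$ times the Cut-LP value and edge-connectivity $k-\tilde{O}(\eps^{-2}\log^3 n)$.
With no increase over the LP cost, it achieves edge-connectivity $k-\tilde{O}(k^{2/3}\log n)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s:intro}
%%%%%%%%%%%%%%%%%%%%

Call a digraph {\bf $k$-edge-connected} if at least $k$ edges enter every nonempty proper subset of its nodes.
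This paper is about the following problem.

\begin{center} \fbox{\begin{minipage}{0.97\textwidth}
\underline{\sc Directed $k$-Edge-Connected Spanning Subgraph} ({\DECSS}) \\
{\em Input:} \ \ A directed (multi-)graph $G=(V,E)$ on $n$ nodes, costs $c \ge 0$, and an integer $k$. \\
{\em Output:} A cheapest set $J \subs E$ for which $(V,J)$ is $k$-edge-connected.
\end{minipage}} \end{center}

Taking a cheapest packing of $k$ out-arborescences together with a cheapest packing of $k$ in-arborescences
gives ratio $2$ (see \cite{FJ,LOS}), and this is still the best published ratio.
A {\bf bicriteria $(\rho,k')$-approximation} returns a $k'$-edge-connected spanning subgraph of cost at most $\rho$ times the optimum.
All our bounds hold against the value of the Cut-LP.

For the undirected problem {\kECSS}, very strong bicriteria results are known.
Hershkowitz, Klein, and Zenklusen \cite{HKZ} obtained $(1,k-10)$, and Nutov and Cohen \cite{NC} obtained $(1,k-4)$ and $(3/2,k-2)$.
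Kumar and Swamy \cite{KS} (see also \cite{N}) obtained $(1,k-2)$ for even $k$, $(1,k-3)$ for odd $k$, and $(3/2,k-1)$.
For digraphs with general costs we know of no earlier $(2-\eps,k-o(k))$-approximation, even when $k$ is a small power of $n$.
Our main result is as follows.

\begin{theorem} \label{t:main}
For every $\eps \in (0,1]$, {\DECSS} has a deterministic polynomial time bicriteria approximation
\[
\left(1+\eps,\ k-O\!\left(\eps^{-2}\log^3 n \cdot \log(\eps^{-1}+\log n)\right)\right)
\]
with respect to the Cut-LP.
\end{theorem}

The loss in connectivity does not depend on $k$ or on the costs.
By accepting a larger loss, we can avoid any increase in cost.

\begin{theorem} \label{t:exact}
For $k \ge 2$, {\DECSS} has a deterministic polynomial time bicriteria approximation
$\left(1,\ k-O((k^2\log k)^{1/3}\log n)\right)$ with respect to the Cut-LP.
\end{theorem}

As in \cite{NC}, such a result also applies to maximizing connectivity under a budget.

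\begin{corollary} \label{c:budget}
Let $k^* \ge 2$ be the largest edge-connectivity of a spanning subgraph of a digraph whose cost is within a given budget.
A spanning subgraph within the budget and of edge-connectivity $\left(1-O((\log k^*/k^*)^{1/3}\log n)\right)k^*$
can be found in polynomial time.
\end{corollary}

These bounds are informative once $k$ exceeds a polylogarithmic function of $n$.
We do not know whether the dependence on $n$ can be removed, or whether $(1,k-O(1))$ is achievable in digraphs.

The undirected algorithms drop the constraint of a cut once it is nearly satisfied.
They then use the fact that two crossing undirected cuts can be uncrossed in two ways.
To see what goes wrong in digraphs, take nodes $s,t,v_1,\ldots,v_k$.
Suppose that for each $i$ we have chosen one edge $v_it$ and $k$ copies of each of $tv_i$ and $v_is$,
and that fractional edges of total value $1$ go from $s$ to $v_i$.
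All $2^k$ cuts that contain $t$ but not $s$ are tight.
Each cut $\{t,v_i\}$ lacks only one edge, but giving up that edge for every $i$ disconnects $t$ from $s$.
So we must preserve flow conservation almost everywhere, and it can tie the fractional edges into very long rigid chains.
We deal with these chains in three ways.
\begin{itemize}
\item
Whenever possible, we turn an edge into a {\em flow link}, whose contribution to the cuts is modular.
A chain of flow links can be merged into one link.
This uses a new removable path lemma (Lemma~\ref{l:path}).
\item
An edge that cannot be turned into a flow link leaves a tight cut.
By paying for it twice we can make its two ends independent, which cuts its chain.
\item
Along chains of tight cuts we drop the constraints in one of the two directions.
We prove that the resulting violations do not add up (Lemma~\ref{l:loss}).
\end{itemize}

We next discuss related work.
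The undirected results above settled a conjecture of Pritchard \cite{P} on the version in which edges may be duplicated.
Whether $(1,k-1)$ is achievable in undirected graphs is open in general;
Fu, Klein, and Koh \cite{FKK} proved it for $k=3$.
In digraphs, progress has mainly concerned unit costs, where an extreme point has only $O(n)$ fractional edges \cite{MT}
while the optimum is at least $kn$.
This leads to the ratios $1+2/k$ \cite{GGTW}, $1+1/k$ \cite{LOS}, and $1+3/(4k)$ \cite{HY}.
With general costs the fractional edges may carry the entire cost, and these arguments give nothing.

Several of our tools are adapted from earlier work.
We use iterative relaxation and the counting of edge ends against a laminar family \cite{J,SL,HKZ},
and cross-free families of tight directed cuts \cite{MT,GGTW}.
Paying a small additive loss in each of logarithmically many rounds goes back to Karmarkar and Karp \cite{KK}.
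Flow links are the variables of submodular flows \cite{EG}, and the role of edges that leave a tight cut
is suggested by Schrijver's condition for total dual integrality \cite{S84}.
Long alternating paths are cut into short ones in budgeted matching \cite{BBGS,CVZ},
and paying twice for a link in order to separate its ends is standard in tree augmentation \cite{FJ,A}.
Lemma~\ref{l:path} is a variant of a theorem of Mader \cite{M81}, and its proof uses his splitting-off argument \cite{M82}.

Sect.~\ref{s:algo} presents the algorithm.
Sect.~\ref{s:cut} bounds the connectivity lost by dropping constraints, and Sect.~\ref{s:ext} analyzes the extreme points.
Sects.~\ref{s:dec} and \ref{s:merge} treat the two kinds of rounds, and Sect.~\ref{s:exact} derives Theorem~\ref{t:exact}.

%%%%%%%%%%%%%%%%%%%%
\section{The Algorithm} \label{s:algo}
%%%%%%%%%%%%%%%%%%%%

Logarithms are to base $2$. A {\bf cut} is a nonempty proper subset $X$ of $V$, and $\bar X=V \sem X$.
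We say that $X$ {\bf divides} a set $S$ if $S \cap X$ and $S \sem X$ are nonempty,
and that $X$ {\bf crosses} $S$ if it divides both $S$ and $\bar S$.
For an edge set $F$, let $d_F(X)$ be the number of its edges that enter $X$; for one edge $e$ we write $d_e$.
For $e=uv$ let
\[
\partial_e(X)=d_{uv}(X)-d_{vu}(X)=[v \in X]-[u \in X] \ .
\]
The function $\partial_e$ is modular, and $\partial_e \le d_e$. The Cut-LP is
\[
\min\Big\{c^Tx \ : \ \sum_{e \in E} x_e d_e(X) \ge k \mbox{ for every cut } X, \ \ x \in [0,1]^E\Big\} \ .
\]
Every set function $h$ below is the in-degree function of a nonnegatively weighted digraph, plus a modular function, plus a constant.
If $w(X,Y)$ is the weight of the edges between $X \sem Y$ and $Y \sem X$, in both directions, then
\begin{equation} \label{e:sub}
h(X)+h(Y)=h(X \cap Y)+h(X \cup Y)+w(X,Y) \ .
\end{equation}
Such a function can be minimized over all cuts by minimum cut computations.

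The algorithm maintains an integer $K$, a digraph $H$ on $V$, an integer vector $b$ on $V$ with $b(V)=0$, and a set of {\bf links}.
A link $e$ is an ordered pair of nodes with a value $x_e \in [0,1]$. It is either {\bf ordinary} or a {\bf flow link}.
The {\bf slack} of a cut $X$ is
\begin{equation} \label{e:g}
g(X)=d_H(X)+b(X)-K+\sum_{e \ {\rm ordinary}} x_e d_e(X)+\sum_{e \ {\rm flow}} x_e \partial_e(X) \ ,
\end{equation}
and $X$ is {\bf tight} if $g(X)=0$.
Each edge $a$ of $G$ has an expression $z_a$, which is $0$, $1$, $x_e$, or $1-x_e$ for some link $e$.
An ordinary link $e$ is always an edge of $G$, and its value appears only in $z_e=x_e$.
The {\bf cost} is $c^Tz$. We keep two invariants.
\begin{description}
\item[(I1)] For {\em all} link values in $[0,1]$ and every cut $X$, \ $\sum_{a \in E} z_a d_a(X) \ge K+g(X)$.
\item[(I2)] For the current link values, $g(X) \ge 0$ for every cut $X$.
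\end{description}
A link with an integral value is {\bf removed} by substituting this value in $z$ and moving its term into $d_H$ or $b$.
When no links remain, $\{a:z_a=1\}$ is $K$-edge-connected.

Fix an integer $\ell \ge 2^{15}$, and let $B$ be the least positive integer with
\begin{equation} \label{e:B}
B \ge 2^{12}\ell^2(16\log B+505) \ .
\end{equation}
Thus $B=O(\ell^2\log \ell)$.
The algorithm works in rounds. In each round, $m$ is the number of links and $m_1$ is the number of ordinary links at its start.

\medskip

\begin{algorithm}[H]
\caption{Rounding the Cut-LP} \label{alg:main}
compute an optimal extreme point $x$ of the Cut-LP \\
$K \gets k$, \ $H \gets \{e:x_e=1\}$, \ $b \gets 0$; \ make each fractional edge an ordinary link \\
\While{\em there are links}
{
$K \gets K-2B$ \\
\lIf{$m_1>m/64$}{perform a decoupling round (Sect.~\ref{s:dec})}
\lElse{perform a merging round (Sect.~\ref{s:merge})}
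remove the links whose values are integral
}
\Return{$J=\{a \in E:z_a=1\}$}
\end{algorithm}

\medskip

As long as $K \ge 1$, both kinds of rounds take polynomial time, preserve (I1) and (I2), and have the following effect.

\begin{lemma} \label{l:dec}
A decoupling round ends with at most $m$ links, of which at most $7m_1/8$ are ordinary.
It lowers $K$ by a further $2B$ and multiplies the cost by at most $\exp(2^{17}/\ell)$.
\end{lemma}

\begin{lemma} \label{l:merge}
A merging round ends with at most $m/2$ links, of which at most $m_1$ are ordinary. It does not increase the cost.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
An extreme point of the Cut-LP has at most $4n$ fractional entries \cite{MT} (see also \cite{GGTW,LOS}).
By the two lemmas there are at most $R=O(\log n)$ rounds. Take $\ell=\lceil 2^{18}R/\eps \rceil$.
If $k \le 4BR$, the empty graph satisfies the theorem.
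Otherwise $K \ge k-4BR \ge 1$ throughout, and the cost grows by a factor of at most $e^{\eps/2} \le 1+\eps$.
The loss is $4BR=O(\ell^2\log\ell\cdot\log n)$, as claimed.
\end{proof}

Both kinds of rounds use the same LP, which we now describe.

\subparagraph*{Variables.}
During a round, an ordinary link $e$ is represented by a point $(\alpha_e,\beta_e)$ of the triangle
$\alpha_e,\beta_e \ge 0$, $\alpha_e+\beta_e \le 1$, initially $(x_e,0)$.
It contributes $\alpha_e d_e+\beta_e \partial_e$ to $g$ and $c_e(\alpha_e+\beta_e)$ to the cost.
Let $\nu(Y)$ be the number of ends in $Y$ of the $m$ links that were present at the start of the round.
At that time every cut has slack at least $2B$.
The contribution of a link to a given cut always stays within $[0,1]$ or within $[-1,0]$. Hence throughout the round
\begin{equation} \label{e:light}
g(Y)>B \mbox{ \ and \ } g(\bar Y)>B \qquad \mbox{for every cut $Y$ with } \nu(Y)<B \ .
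\end{equation}

\subparagraph*{The laminar family.}
Fix a root $r \in V$. Let $\FF$ be a laminar family of nonempty subsets of $V \sem \{r\}$, and let $S \in \FF \cup \{V\}$.
The {\bf children} of $S$ in $\FF$ are the maximal members properly contained in $S$.
A cut is {\bf $\FF$-local to $S$} if it divides neither $\bar S$ nor a child of $S$.
It is {\bf $\FF$-local} if it is $\FF$-local to some $S$.

We maintain such a family $\LL$, in which each member $S$ is labeled as an {\bf in-set} ($S$ is tight) or an {\bf out-set} ($\bar S$ is tight).
Let $\II$ be the family of in-sets.
The {\bf bag} $W(S)$ consists of the nodes of $S$ that lie in no child of $S$ in $\LL$.
The {\bf level} of a set $S$ is $\lfloor \nu(S)/B \rfloor$. By (\ref{e:light}), all members of $\LL$ have level at least $1$.
Two members belong to the same {\bf zone} if they are nested and have the same level.
If $S' \subset S$ are in one zone then $\nu(S \sem S')<B$, so no member of $\LL$ lies in $S \sem S'$.
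In particular, the zones partition $\LL$ into chains.

An in-set is a {\bf passage} if it has a child in $\II$ of the same level; this is then its only child.
We never keep an out-set that lies between two in-sets of its zone.
Thus a zone, in the order of inclusion, consists of some out-sets, then some in-sets, and then some out-sets.

\subparagraph*{Decoupled links.}
A round fixes an ordered list $\ZZ$ of in-sets, which consists of the smallest and the largest in-set of each zone of the initial family $\LL$.
For a link $e$, let $Z_e$ be the first member of $\ZZ$ that contains exactly one end of $e$, if there is one.
An ordinary link $e$ that {\em leaves} $Z_e$ and has $\beta_e=0$ may be {\bf decoupled}.
This replaces $\alpha_e$ by two variables in $[0,1]$, the {\bf tail copy} and the {\bf head copy}.
Both start at $\alpha_e$, and each has cost coefficient $c_e$.
For $S \in \LL \cup \{V\}$, let $g_S$ be the slack function in which $e$ has the value of its tail copy if $S \subs Z_e$,
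and of its head copy otherwise.
In $g$ itself we use the larger of the two copies.
Note that (\ref{e:light}) holds for every $g_S$.

\subparagraph*{Constraints.}
An in-set is an {\bf anchor} if it belongs to $\ZZ$, or if its zone had no other in-set when it became an in-set.
For $Q \in \II$, let $Q^+$ be its parent in $\II \cup \{V\}$.
The LP of a round minimizes the cost subject to the following constraints.
\begin{enumerate}[(a)]
\item
$g_S(S)=0$ for every in-set $S$, and $g_S(\bar S)=0$ for every out-set $S$.
\item
$g_Q(X) \ge 0$ for every $Q \in \II \cup \{V\}$ and every cut $X$ that is $\II$-local to $Q$,
{\em except} when $Q$ is a passage and $r \in X$.
\item
For every anchor $Q$, the quantities $g_Q(\bar Q)$ and $g_{Q^+}(\bar Q)$ keep the values they had when $Q$ became an anchor.
\item
Each link, and each copy, stays in the smallest face of its triangle or of $[0,1]$ that contains its current value.
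\item
In a merging round, each ordinary link keeps its value.
\end{enumerate}
The function $g_{Q^+}$ uses the tail copy of $e$ exactly when $Q \subsetneq Z_e$, so it does not change when $Q$ gets a new parent.

\medskip

\begin{algorithm}[H]
\caption{Computing a stable point} \label{alg:stab}
move to an optimal extreme point of the LP (a)--(e) \\
\uIf{\em an inequality in (b) is tight for an $\LL$-local cut $X$ with $r \notin X$ and $X \notin \II$}
{make $X$ an in-set (relabel it if it is an out-set) \\
delete every out-set that lies between two in-sets of its zone, and go to line 1}
\ElseIf{\em an inequality in (b) is tight for an $\LL$-local cut $X$ with $r \in X$ and $\bar X \notin \LL$}
{add $\bar X$ to $\LL$ as an out-set, and go to line 1}
\end{algorithm}

\medskip

We call the point at which this procedure stops {\bf stable}.

\begin{lemma} \label{l:stab}
In Algorithm~\ref{alg:stab} the current point stays feasible, so the cost does not increase. The procedure takes polynomial time.
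\end{lemma}
\begin{proof}
Every new equation holds at the current point.
Suppose that $X$ becomes an in-set, with parent $Q$ in $\II \cup \{V\}$.
Then $g_X=g_Q$, and each cut that is now $\II$-local to $X$ or to $Q$ was $\II$-local to $Q$ before.
If $Q$ was a passage then $X$ contains its child, by (\ref{e:light}), and both $X$ and $Q$ are passages now.
So (b) gains no new inequality.

In-sets are never deleted, and between two additions to $\II$ the family $\LL$ only grows.
As $|\LL| \le 2n$, we solve $O(n^2)$ LPs. Separation over (b) is a minimum cut problem.
So is the search for $X$ local to $S$: after contracting $\bar S$ and the children of $S$, check directly the cuts with a one-node side,
and handle the others by fixing two nodes on each side.
All constraint coefficients are $0$ or $\pm 1$, so each LP increases the bit length of the common denominator
by only a polynomial additive amount.
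\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Connectivity guarantee} \label{s:cut}
%%%%%%%%%%%%%%%%%%%%

We start with the standard decomposition along tight cuts.

\begin{lemma} \label{l:glue}
Let $h$ be submodular, and let $\FF$ be a laminar family as above such that $h(S)=0$ or $h(\bar S)=0$ for each $S \in \FF$.
If $h \ge 0$ on the $\FF$-local cuts, then $h \ge 0$ on all cuts.
\end{lemma}
\begin{proof}
We use induction on $|\FF|$. Take $S \in \FF$ and $T \in \{S,\bar S\}$ with $h(T)=0$.
Applying the induction hypothesis with $S$ contracted, and with $\bar S$ contracted,
gives $h \ge 0$ on all cuts that do not cross $T$.
If $X$ crosses $T$ then $h(X) \ge h(X \cap T)+h(X \cup T) \ge 0$.
\end{proof}

\begin{corollary} \label{c:local}
Given (a), the inequalities in (b) are implied by those whose cuts are $\LL$-local.
\end{corollary}
\begin{proof}
A cut that is $\II$-local to a passage is $\LL$-local.
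For any other $Q \in \II \cup \{V\}$, contract $\bar Q$ and the children of $Q$ in $\II$.
Then apply Lemma~\ref{l:glue} to $g_Q$ and the out-sets that remain; each of them has $g_S=g_Q$.
\end{proof}

The anchors limit the violation of each constraint that is omitted from (b).

\begin{lemma} \label{l:pass}
If $S$ is a passage and $X$ is $\II$-local to $S$, then $g_S(X) \ge -2B$.
\end{lemma}
\begin{proof}
By (b) we may assume that $X=\bar Y$ with $Y \subs S$.
By (\ref{e:light}) we may also assume that $Y$ contains the child of $S$, so $Y$ has the same level as $S$.
We choose an anchor $Q$ in the zone of $S$ such that $g_S \in \{g_Q,g_{Q^+}\}$
and such that $g_S(X) \ge 0$ held when $Q$ became an anchor.
(A link that is not yet decoupled is regarded as having two equal copies.)

Suppose that the zone meets $\ZZ$. Let $Q$ be its smallest member in $\ZZ$ that contains $S$; then $g_S=g_Q$.
If there is none, let $Q$ be its largest member in $\ZZ$; then $g_S=g_{Q^+}$.
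When $\ZZ$ is fixed, all cuts have nonnegative slack (see Sect.~\ref{s:dec}).

Otherwise, let $Q$ be the first in-set that appeared in the zone; then $g_S=g_Q$.
Just before $Q$ was added, $X$ was $\II$-local to the smallest $R \in \II \cup \{V\}$ containing $Y$, and $g_R=g_S$.
If $R$ had been a passage, then $Y$ would have contained its child, and $R$ would have been an earlier in-set of the zone.
So $R$ was not a passage, and (b) gave $g_S(X) \ge 0$.

In both cases $Y$ and $Q$ are nested and have the same level, so fewer than $B$ links have an end in their difference.
Only these links affect $g_S(\bar Y)-g_S(\bar Q)$, and each has changed it by at most $2$.
By (c), $g_S(\bar Q)$ has not changed.
\end{proof}

An arbitrary cut may meet many passages and many decoupled links. Nevertheless, it suffers at most one such violation.

\begin{lemma} \label{l:loss}
Throughout a round, $g(X) \ge -2B$ for every cut $X$.
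\end{lemma}
\begin{proof}
List the in-sets with $\ZZ$ first, in its order, and let $\II_j$ consist of the first $j$ of them.
For $R \in \II_j \cup \{V\}$, let $g^j_R$ be defined as $g_R$,
except that each decoupled link $e$ with $Z_e \notin \II_j$ has the value of its larger copy.
We show by induction on $j$ that there are cuts $X_i$, each $\II_j$-local to some $R_i$, such that
\[
g(X) \ge \sum_i g^j_{R_i}(X_i) \qquad \mbox{and at most one $X_i$ contains $r$.}
\]
For $j=0$ take $X$ itself.
Let $Q$ be the next in-set, and let $R$ be the smallest member of $\II_j \cup \{V\}$ that contains it.
A decoupled link $e$ with $Z_e \notin \II_j$ does not enter $Q$, since either $Q=Z_e$ or $Q$ precedes $Z_e$ in $\ZZ$.
Every other link has the same value in $g^j_R$ as in $g_Q$. Hence $g^j_R(Q)=g_Q(Q)=0$.

Consider a cut $X_i$ with $R_i=R$.
If it does not cross $Q$, then it is $\II_{j+1}$-local to $Q$ or to $R$.
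Otherwise we replace it by $X_i \cap Q$, which is local to $Q$, and $X_i \cup Q$, which is local to $R$.
By (\ref{e:sub}) the sum does not increase.
The number of cuts containing $r$ stays the same, because $r \notin Q$.
Finally, passing from $g^j$ to $g^{j+1}$ replaces the larger copy of some links by a specified copy, which cannot increase the sum.

When $\II_j=\II$, every term with $r \notin X_i$ is nonnegative by (b).
The one possible remaining term is at least $-2B$, by (b) or Lemma~\ref{l:pass}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Properties of extreme point solutions} \label{s:ext}
%%%%%%%%%%%%%%%%%%%%

Fix a stable point. We describe the faces in (d) by {\bf variables} with values in $(0,1)$, each of which has a tail and a head.
\begin{itemize}
\item
A fractional flow link, and a fractional copy of a decoupled link, is one variable.
\item
A link $e=uv$ in the interior of its triangle gives two variables, $\alpha_e$ and $\beta_e$.
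\item
A link $e=uv$ in the relative interior of a side gives one variable.
Its contribution is $\alpha_e d_{uv}$, or $\beta_e\partial_{uv}$, or (when $\alpha_e+\beta_e=1$) $\partial_{uv}+\alpha_e d_{vu}$.
In the last case the variable is directed from $v$ to $u$.
\end{itemize}
Thus each $g_S$ is an integer valued function plus terms of the form $y\,d_a$ or $y\,\partial_a$,
where $y$ is a variable and $a$ goes from its tail to its head.

Call $S \in \LL$ {\bf regular} if it has a child $S'$ in $\LL$ with the same label and level.
Then $W=W(S)=S \sem S'$, and the tight cuts of $S'$ and $S$ are $T$ and $T \cup W$, in some order;
here $T=S'$ for in-sets and $T=\bar S$ for out-sets.
The {\bf equation of the bag} $W$ is
\begin{equation} \label{e:bag}
g_S(T \cup W)-g_S(T)=0 \ .
\end{equation}
It is the difference of two equations in (a). (If $S'=Z_e$ then $e$ does not enter $S'$, so $g_S(S')=g_{S'}(S')$.)
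Its coefficients are $0$ or $\pm 1$.
A coefficient is $+1$ only if the head of the variable is in $W$ and its tail is not,
and it is $-1$ only if the tail is in $W$ and the head is not.
The constant term is an integer, so (\ref{e:bag}) cannot involve exactly one variable.
We call it {\bf rigid} if it involves exactly two.

An end of a variable is {\bf bound} if it lies in a bag whose equation is rigid and involves this variable. Otherwise it is {\bf loose}.
The rigid equations join the variables into paths and cycles, which we call {\bf strands}.
Let $q=36m/B$ in a decoupling round, and $q=36m/B+m_1$ in a merging round.

\begin{lemma} \label{l:ext}
At a stable point there are at most $4m/B$ zones, at most $6q$ loose ends, and at most $3q$ strands.
Each fractional copy of a decoupled link has a loose end, and so does one of the variables of each link in the interior of its triangle.
\end{lemma}
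\begin{proof}
The members of $\LL$ contained in a member of level $j$ meet at most $2j-1$ zones.
This follows by induction: the children of the smallest set in its zone have levels less than $j$, and these levels sum to at most $j$.
The levels of the maximal members sum to at most $2m/B$, which gives the bound on the number of zones.

By Corollary~\ref{c:local} and stability, the variables are determined by (a), (c), (e),
and tight inequalities in (b) whose cut is $\bar Q$ for an in-set $Q$.
Such an inequality is present for $g_Q$ only if $Q$ is the smallest in-set of its zone,
and for $g_{Q^+}$ only if it is the largest. So there are at most two of them per zone.
A zone also has at most four equations in (c), and at most three members that are not regular.
Replace the equation in (a) of each regular member by (\ref{e:bag}).
We conclude that the variables are determined by the bag equations and at most $q$ further equations.

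Let there be $N$ variables, $N_2$ rigid equations, $L$ loose ends, and $C$ strands that are cycles. Then $2N=2N_2+L$.
Each nonzero bag equation that is not rigid involves at least three loose ends, so there are at most $L/3$ of them.
The coefficient vectors of the equations along a cycle sum to zero,
since each of its variables occurs once with $+1$ and once with $-1$. Therefore
\[
N_2+L/2=N \le (N_2-C)+L/3+q \ .
\]
So $L/6+C \le q$. Hence $L \le 6q$, and the number of strands is $L/2+C \le 3q$.

The bag of the tail of a decoupled link $e$ belongs to a set $S \subs Z_e$, and the bag of its head does not.
So the tail of the head copy and the head of the tail copy are loose.
If both variables of an interior link had bound heads, then their common rigid equation would make $\alpha_e+\beta_e$ an integer, which it is not.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Decoupling rounds (Lemma~\ref{l:dec})} \label{s:dec}
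%%%%%%%%%%%%%%%%%%%%

Here $m_1>m/64$. Call an ordinary link {\bf finished} if it is not decoupled and has $\alpha_e=0$ or $\alpha_e+\beta_e=1$.
Under (d), a finished link stays finished.

The round begins by maximizing $\sum_e \beta_e$ subject to $g \ge 0$ on all cuts,
keeping every sum $\alpha_e+\beta_e$ and every flow link fixed.
Shifting value from $\alpha_e$ to $\beta_e$ affects only the cuts that $e$ leaves.
So at the optimum every link with $\alpha_e>0$ leaves a tight cut.
We may assume that at least half of these links leave a tight cut that avoids $r$.
Otherwise we reverse $G$, $H$, and all links, and negate $b$, which replaces $g(X)$ by $g(\bar X)$.
Let the initial family $\LL$ be a maximal laminar family of tight cuts that avoid $r$, all labeled as in-sets.

\begin{lemma} \label{l:block}
If $\alpha_e>0$ and $e$ leaves a tight cut that avoids $r$, then $e$ leaves a member of $\LL$.
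\end{lemma}
\begin{proof}
Among such cuts take one, $X$, that crosses the fewest members of $\LL$. Suppose that it crosses $Q \in \LL$.
By (\ref{e:sub}), $X \cap Q$ and $X \cup Q$ are tight, and $e$ does not join $X \sem Q$ with $Q \sem X$.
So $e$ leaves one of these two cuts. As $\LL$ is laminar, each of them crosses fewer members than $X$ does, a contradiction.
Thus $X$ crosses no member, and $X \in \LL$ by maximality.
\end{proof}

Number the nodes so that each member of $\LL$ is an interval.
We order $\ZZ$ by left endpoints, either increasingly or decreasingly.
A link $e$ with $\alpha_e>0$ that leaves a member of the initial $\LL$ is a {\bf target}
if it leaves $Z_e$, or if $Z_e$ does not exist.

\begin{lemma} \label{l:target}
For one of the two orders, at least $m_1/4$ links are targets or finished.
If $e$ is a target and $Z_e$ does not exist, then at every stable point $e$ is finished or has a variable with a loose end.
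\end{lemma}
\begin{proof}
Let $e=uv$ have $\alpha_e>0$ and leave $Q \in \LL$.
Suppose that it leaves a member of $\ZZ$.
Every member that it leaves is an interval around $u$, disjoint from every member that it enters.
So in one of the two orders all the former precede all the latter, and $e$ is a target.

Otherwise $u,v \in Q_2 \sem Q_1$, where $Q_1$ and $Q_2$ are the members of $\ZZ$ in the zone of $Q$, with $Q_1 \subset Q \subset Q_2$.
A member of $\LL$ that contains exactly one of $u,v$ lies strictly between $Q_1$ and $Q_2$.
So $Z_e$ does not exist, and $e$ is a target for both orders.
At all later times $v$ lies in the bag of a passage that contains $Q$, and hence $u$.
The term $\alpha_e d_e$ does not occur in the equation of this bag, which gives the second claim.

By Lemma~\ref{l:block}, for one of the orders the targets make up at least a quarter of the links with $\alpha_e>0$.
The links with $\alpha_e=0$ are finished.
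\end{proof}

Fix this order and run Algorithm~\ref{alg:stab}.
Let $U$ be the set of targets that are neither finished nor decoupled.
While $|U| \ge m_1/16$, we perform the following {\bf iteration}.

Let $\Gamma$ be the current cost.
A link $e \in U$ is {\bf eligible} if it has no variable with a loose end and $c_e\alpha_e \le 2^{12}\Gamma/m$.
By Lemmas \ref{l:ext} and \ref{l:target}, an eligible link has $\beta_e=0$ and leaves $Z_e$, so it may be decoupled.
The number of eligible links is at least $m/2^{10}-6q-m/2^{12} \ge m/2^{11}$.

A {\bf segment} is a subpath of a strand that contains exactly $\ell+2$ eligible links, two of which are its first and last variables.
By Lemma~\ref{l:ext} and (\ref{e:B}), we can greedily cut out of the strands at least
\[
\frac{m}{2^{11}(\ell+2)}-3q \ \ge \ \frac{m}{2^{12}\ell}
\]
disjoint segments. We select some of them, decouple the first and the last link of each selected segment, and run Algorithm~\ref{alg:stab} again.

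The selection needs care, because Algorithm~\ref{alg:stab} may delete out-sets, and with them rigid equations.
For each zone $\zeta$, list in the order of inclusion the bags of its regular out-sets that have rigid equations.
There are fewer than $B$ of them.
For an interval $I$ of this list, let $n_I$ be the number of selected segments that use the equation of a bag in $I$, and let
\[
\xi_\zeta=\log\Big(1+\sum_I 2^{n_I}(1+1/\ell)^{-|I|}\Big) \ .
\]
Then
\begin{equation} \label{e:xi}
n_I \le \xi_\zeta+2|I|/\ell \qquad \mbox{for every interval $I$ of the list of $\zeta$.}
\end{equation}

\begin{lemma} \label{l:select}
In polynomial time we can select segments so that their number $M$ satisfies $M>14q+2\sum_\zeta \xi_\zeta$.
\end{lemma}
\begin{proof}
Select each segment independently with probability $1/\ell$. Then $\mathbb{E}[M] \ge m/(2^{12}\ell^2)$.
Each equation is used by at most one segment, so $\mathbb{E}[2^{n_I}] \le (1+1/\ell)^{|I|}$. By (\ref{e:B}),
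\[
\mathbb{E}[M]-2\sum_\zeta \log\Big(1+\sum_I \mathbb{E}[2^{n_I}](1+1/\ell)^{-|I|}\Big)
\ \ge \ \frac{m}{2^{12}\ell^2}-\frac{16m\log B}{B} \ > \ 14q \ .
\]
The left side is a convex function of the expectations that appear in it.
So we can fix the random choices one at a time, passing to conditional expectations, without ever decreasing it.
\end{proof}

Let $\Psi$ be $|U|$ plus the number of ends, among the $2m$ counted by $\nu$, that do not lie in the bag of a passage.
Neither term ever increases, and $0 \le \Psi \le 3m$.

\begin{lemma} \label{l:prog}
An iteration that selects $M$ segments decreases $\Psi$ by at least $\ell M/4$.
\end{lemma}
\begin{proof}
Call the bag $S \sem S'$ of a regular out-set {\bf damaged} if $S$ or $S'$ ceases to be an out-set during the iteration.
All other bag equations still hold at its end, because in-sets are never deleted.
Let $D$ be the number of selected segments that use the equation of a damaged bag.

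An out-set is lost only if it ends up between the smallest and the largest in-set of its zone, or equal to one of them.
For each zone $\zeta$, let $I$ be the shortest interval of its list that contains all damaged bags.
All bags of $I$, except possibly the first and the last, now lie between two in-sets of the zone.
So their nodes are now in bags of passages, and they were not before. Each of these bags contains an end of a link.
Let $t$ be the decrease in the second term of $\Psi$.
Summing (\ref{e:xi}) over the zones, of which there are at most $q$, we get
\[
D \le \sum_\zeta \xi_\zeta+2t/\ell+q \ .
\]

In each of the other selected segments, the rigid equations tie all inner variables to one copy of the first link.
By Lemma~\ref{l:ext}, at most $6q$ copies are fractional at the new stable point.
So in at least $M-D-6q$ segments all inner variables are integral, and $\ell$ links of $U$ have become finished in each.
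Therefore $\Psi$ decreases by at least
\[
\frac{\ell}{2}(M-D-6q)+t \ \ge \ \frac{\ell}{2}\Big(M-7q-\sum_\zeta \xi_\zeta\Big) \ \ge \ \frac{\ell M}{4} \ ,
\]
where the last step uses Lemma~\ref{l:select}.
\end{proof}

Thus at most $12m/\ell$ segments are selected in the whole round, and there are at most that many iterations.
An iteration multiplies the cost by at most $1+2^{13}M/m$, so the round multiplies it by at most $\exp(2^{17}/\ell)$.
At most $24m/\ell \le m_1/16$ links are decoupled.
When the iterations stop we have $|U|<m_1/16$, so by Lemma~\ref{l:target} at least $m_1/8$ links are finished.

We end the round by returning to the form (\ref{e:g}).
A decoupled link becomes an ordinary link whose value is that of its larger copy.
Among the other ordinary links, one with $\alpha_e=0$ becomes a flow link of value $\beta_e$,
and one with $\alpha_e>0$ stays ordinary, with value $\alpha_e+\beta_e$.
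This neither decreases $g$ nor increases the cost, and (I1) is preserved because $\partial_e \le d_e$.
By Lemma~\ref{l:loss}, lowering $K$ by $2B$ restores (I2).
Every finished link is now a flow link or has value $1$. This proves Lemma~\ref{l:dec}.

%%%%%%%%%%%%%%%%%%%%
\section{Merging rounds (Lemma~\ref{l:merge})} \label{s:merge}
%%%%%%%%%%%%%%%%%%%%

To merge two flow links that meet in a bag, we reserve a path inside the bag from the head of one to the tail of the other.
The following lemma supplies a path whose removal does little harm. We prove it at the end of the section.

\begin{lemma} \label{l:path}
Let $D$ be a digraph on $W \cup \{s,t\}$ in which exactly one edge leaves $s$ and exactly one edge enters $t$.
For an integer $\kappa \ge 1$ let
\[
\rho(X)=\left\{\begin{array}{ll}
1 & \mbox{if } t \in X \mbox{ and } s \notin X \\
2\kappa-1 \ \ & \mbox{if } s \in X \mbox{ and } t \notin X \\
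\kappa & \mbox{otherwise.}
\end{array}\right.
\]
If $d_D \ge \rho$ on all cuts, then in polynomial time we can find a simple $st$-path $P$ such that $d_{D-P} \ge \rho-1$ on all cuts.
\end{lemma}

Now let $m_1 \le m/64$.
Run Algorithm~\ref{alg:stab} from $\LL=\ZZ=\empt$, and remove the links that became integral.
No link is decoupled, so $g_S=g$ for all $S$.

Consider the bag $W$ of a regular set, with tight cuts $T$ and $T \cup W$.
Contract $T$ into a node $t$ and $V \sem (T \cup W)$ into a node $s$.
The cuts that are $\LL$-local to this set are the cuts of $W \cup \{s,t\}$.
Call such a cut {\bf forward} if it contains $t$ but not $s$.

\begin{lemma} \label{l:slack}
In a merging round, $g \ge 0$ on the forward cuts and $g>B$ on all other cuts of $W \cup \{s,t\}$.
\end{lemma}
\begin{proof}
The inequalities of the forward cuts are present in (b).
Since $\nu(W)<B$, (\ref{e:light}) covers the cuts that contain both or neither of $s,t$.
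Let $s \in X$ and $t \notin X$.
Only flow links have moved, so the change $\Delta$ in $g$ caused by Algorithm~\ref{alg:stab} is modular, with $\Delta(V)=0$.
The slack of $T$ went from at least $2B$ to $0$, so $\Delta(\bar X) \le \Delta(T)+\nu(W)<-B$.
Hence $g(X) \ge \Delta(X)=-\Delta(\bar X)>B$.
\end{proof}

All passages are regular, so $g \ge 0$ on every $\LL$-local cut.

Call a rigid equation {\bf simple} if its bag contains exactly two link ends, and both belong to flow links.
A {\bf run} is a maximal subpath of a strand that consists of flow links joined by simple equations;
if a whole cycle qualifies, we open it at one equation.
A rigid equation between two flow links is simple unless its bag contains a loose end.
So by Lemma~\ref{l:ext} there are at most $3q+6q+m_1$ runs.

Using $y\,\partial_{uv}=\partial_{uv}+(1-y)\partial_{vu}$, direct all links of a run along the run, and update $b$ and $z$ accordingly.
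The rigid equations now say that all of them have the same value $\theta \in (0,1)$.
In each inner bag $W$ of the run, one link ends at a node $p$ and the next starts at a node $p'$.

\begin{lemma} \label{l:reserve}
For such a bag we can find a $pp'$-path $P$ in a reorientation of $H[W]$ such that
$g+\theta\,\partial_{pp'}-d_P \ge 0$ on all cuts of $W \cup \{s,t\}$.
\end{lemma}
\begin{proof}
Let $g_0=g+\theta\,\partial_{pp'}$. The added term cancels the two link ends in $W$.
So on $W \cup \{s,t\}$, all fractional terms of $g_0$ depend only on which of $s,t$ the cut contains.

For $Y \subs W$ let $f(Y)=g_0(Y \cup \{t\})$.
Then $f(\empt)=f(W)=0$, and $\mu=d_{H[W]}-f$ is an integer valued modular function.
By Lemma~\ref{l:slack}, $f \ge \theta\,\partial_{pp'}$, and since $f$ is integral we get $f \ge d_{pp'}$.
We use the following form of the theorem of Gale and Hoffman (see \cite{S03}):
if $\mu$ is an integer vector on the nodes of a digraph $F$, has total zero, and satisfies $\mu(Y) \le d_F(Y)$ for all $Y$,
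then $\mu=\sum_{a \in A}\partial_a$ for some edge set $A \subs F$.
Reversing such a set $A$ in $H[W]$ gives a digraph with in-degree function $f$.

Extend this digraph to $D_0$ by adding the edges of $H$ between $t$ and $W$, directed out of $t$,
and those between $s$ and $W$, directed into $s$.
Let $\omega \ge 0$ be the total weight of the edges of $H$ and the ordinary links between $s$ and $t$, in both directions.
Reorienting edges changes an in-degree function by a modular function with total zero.
Hence $g_0-d_{D_0}-\omega\,d_{ts}+K$ is modular with total zero. It equals $K$ on every forward cut, so
\begin{equation} \label{e:g0}
g_0(X)=d_{D_0}(X)+\omega\,d_{ts}(X)-K\,(1-[t \in X]+[s \in X]) \ .
\end{equation}

Obtain $D$ from $D_0$ by adding $\lfloor \omega \rfloor$ edges $ts$ and the two edges $sp$ and $p't$.
We check the hypothesis of Lemma~\ref{l:path} for $\kappa=K+1$.
A forward cut $Y \cup \{t\}$ has in-degree $f(Y)+[p \in Y]+[p' \notin Y] \ge 1$.
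On the other cuts $g_0>B-1 \ge 2$ by Lemma~\ref{l:slack}, so (\ref{e:g0}) gives $d_D \ge \rho$.
The path given by the lemma consists of $sp$, a $pp'$-path $P$ inside $W$, and $p't$.
Since $\rho(X)-1=K(1-[t \in X]+[s \in X])$, its guarantee and (\ref{e:g0}) give $g_0-d_P \ge 0$.
\end{proof}

We replace each run by one flow link of value $\theta$, from its first node to its last node.
In $z$ we substitute the new variable for all variables of the run.
For each inner bag we subtract $d_P$ from the slack function.
To do so, we delete the edges of $P$ from $H$, and for each $a \in H$ that $P$ traverses in reverse we add $\partial_a$ to $b$.
The new slack function has the form (\ref{e:g}), and it equals
\[
g'=g+\sum_{\rm inner \ bags}(\theta\,\partial_{pp'}-d_P) \ .
\]
For every $\theta \in [0,1]$ we have $\theta\,\partial_{pp'} \le d_P$, so (I1) is preserved.
The term of a bag vanishes on the cuts that do not divide it.
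Hence the tight cuts of $\LL$ stay tight, and by Lemma~\ref{l:reserve}, $g' \ge 0$ on all $\LL$-local cuts.
Now Lemma~\ref{l:glue} gives (I2).
The merging does not change the cost. If the two ends of a new link coincide, we give it the cheaper of the values $0,1$.
The number of links is at most
\[
9q+2m_1=324m/B+11m_1 \le m/2 \ .
\]
This proves Lemma~\ref{l:merge}, given Lemma~\ref{l:path}.

\begin{proof}[Proof of Lemma~\ref{l:path}]
In this proof $V=W \cup \{s,t\}$, $d=d_D$, and $h=d-\rho$. A cut is tight if $h$ vanishes on it.
Since $\rho(X)=\kappa-(\kappa-1)([t \in X]-[s \in X])$, the function $h$ satisfies (\ref{e:sub}).
We use induction on the number of nodes, and then on the number of edges.

If $|W| \le 2$, take any simple $st$-path.
It can enter a cut $X$ twice only if it has three edges, $t \in X$, and $s \notin X$; in that case $\rho(X)-1=0$.
So let $|W| \ge 3$. We may assume that every edge enters a tight cut, as otherwise we can delete it.
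We give three reductions, and then show that one of them applies.

\medskip \noindent
{\em Reduction 1: some $w \in W$ has equal in-degree and out-degree.}
We repeatedly replace a pair of edges $uw,wv$ by $uv$, discarding loops,
and keep $h \ge 0$ on all cuts other than $\{w\}$ and $V-w$.
We show that this is possible for any given edge $wv$.
Call a set $Y$ with $v \in Y \subsetneq V-w$ {\em dangerous} if $Y$ or $\bar Y$ is tight.
The replacement is allowed unless $u$ lies in a dangerous set.
Write $e(\cdot,\cdot)$ for the number of edges from one set to another, and let $Y^c=(V-w) \sem Y$.
From $h(Y+w) \ge 0$ and $h(Y^c) \ge 0$ we get
\begin{equation} \label{e:dang}
e(Y^c,w) \ge e(w,Y) \mbox{ if $Y$ is tight,} \qquad e(w,Y^c) \ge e(Y,w) \mbox{ if $\bar Y$ is tight.}
\end{equation}
Suppose that $Y_1 \ne Y_2$ are maximal dangerous sets.
If $Y_1$ and $\bar Y_2$ are tight, then (\ref{e:sub}) fails for this pair, because the edge $wv$ joins their differences.
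So either both sets are tight or both complements are.
By (\ref{e:sub}) and maximality, $Y_1 \cup Y_2=V-w$.
Adding the two inequalities (\ref{e:dang}), and using $v \in Y_1 \cap Y_2$, shows that the two degrees of $w$ differ, a contradiction.
Thus there is at most one maximal dangerous set $Y$.
It cannot contain all in-neighbors of $w$, again by (\ref{e:dang}) and $v \in Y$. So a suitable $u$ exists.

When $w$ is isolated we delete it and apply induction.
The resulting path corresponds to an $st$-trail in $D$, and we let $P$ be a simple $st$-path within this trail.
The cuts $\{w\}$ and $V-w$ lose at most one edge.
For any other cut $X$, the number $d_{D-P}(X)$ is at least the number of unused edges that enter $X-w$ in the smaller digraph.

\medskip \noindent
{\em Reduction 2: some $Y \subsetneq W$ with $|Y| \ge 2$ has a tight side $T \in \{Y,\bar Y\}$.}
Contract $Y$ and find a path $P_1$ by induction.
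Suppose that $P_1$ avoids the contracted node, and let $h'=h-d_{P_1}$.
Then $h' \ge -1$ on the cuts that do not divide $Y$, and $h' \ge 0$ on those that do not divide $\bar Y$.
Since $h'(T)=0$, a cut $X$ that crosses $T$ has $h'(X) \ge h'(X \cap T)+h'(X \cup T) \ge -1$.

Otherwise, $P_1$ enters $Y$ by an edge $a$ and leaves it by an edge $a'$.
We claim that $D[Y]$ has a path from the head of $a$ to the tail of $a'$.
If $T=Y$, then the set of nodes that reach the tail of $a'$ in $D[Y]$ is entered only from outside $Y$.
It is entered by at least $\kappa=d(Y)$ edges, and hence by $a$. The case $T=\bar Y$ is symmetric.

Form an instance on $Y \cup \{s,t\}$ from $D[Y]$ and the edges that enter or leave $Y$.
The edge $a$ starts at $s$, and the other entering edges start at $t$.
The edge $a'$ ends at $t$, and the other leaving edges end at $s$. Add $2\kappa$ edges $ts$.
By the claim, this instance satisfies the hypothesis, so induction gives a path $P_2$.
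Let $P$ be $P_1$ with the inner part of $P_2$ inserted.
The function $h-d_P+1$ vanishes on $T$ and is nonnegative on the cuts that do not cross $T$.
By Lemma~\ref{l:glue} it is nonnegative on all cuts.

\medskip \noindent
{\em Reduction 3: some edge with both ends in $W$ enters a tight cut $T$ with $t \in T$, $s \notin T$.}
This is the only edge entering $T$.
Apply induction with $T$ contracted into $t$, and with $\bar T$ contracted into $s$.
Join the two paths along this edge into a path $P$, and apply Lemma~\ref{l:glue} to $h-d_P+1$ as before.

\medskip \noindent
{\em One of the reductions applies.}
Suppose not. Let $A \subs W$ consist of the nodes whose out-degree exceeds their in-degree.
For each node of $W \sem A$ the in-degree exceeds the out-degree.
All degrees in $W$ are at least $\kappa$. So $V-u$ is not tight for $u \in A$, and $\{v\}$ is not tight for $v \in W \sem A$.

Consider an edge $uv$ that leaves $A$, with $v \ne t$, and a tight cut $X$ that it enters.
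Since Reductions 2 and 3 do not apply, either $X=\{s,t\}$, or $s \in X$ and $t \notin X$.

First assume that $\{s,t\}$ is not tight.
By Menger's theorem there are $2\kappa-1$ edge-disjoint $ts$-paths; let $F$ be their union.
Every edge that enters a tight cut $X$ with $s \in X$, $t \notin X$ belongs to $F$.
So at most one edge outside $F$ leaves $A$, namely the edge entering $t$.
As $F$ enters and leaves $A$ equally often, $|A| \le d(\bar A)-d(A) \le 1$.

Now assume that $\{s,t\}$ is tight.
If the edge $uv$ had $v \in W$, then by (\ref{e:sub}) it would also enter the tight cut $X \cup \{s,t\}$,
which is of neither of the two possible forms.
So every edge that leaves $A$ leaves $W$.
If $A \ne \empt$, this gives $d(\bar A) \le \kappa \le d(A)$, contrary to the definition of $A$.

In both cases $|A| \le 1$.
Reversing all edges and exchanging $s$ and $t$ gives $|W \sem A| \le 1$, which contradicts $|W| \ge 3$.

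Each reduction can be found by minimum cut computations.
Reductions 2 and 3 replace $W$ by two smaller sets, of total size at most $|W|+1$, so there are $O(|W|)$ reductions in all.
\end{proof}

The proof of Theorem~\ref{t:main} is now complete.

%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:exact}} \label{s:exact}
%%%%%%%%%%%%%%%%%%%%

Let $\eps=(\log k/k)^{1/3}\log n$. If $\eps>1$, the empty graph satisfies the theorem.
Otherwise let $k'=\lfloor k/(1+\eps) \rfloor$.
If $x$ is an optimal solution of the Cut-LP for $k$, then $x/(1+\eps)$ is feasible for $k'$.
So Theorem~\ref{t:main}, applied to $k'$, gives a subgraph of cost at most $c^Tx$.
Since $\eps^{-1}+\log n=O(k^{1/3})$, its edge-connectivity is at least
\[
k-\eps k-1-O(\eps^{-2}\log^3 n\log k)=k-O\!\left((k^2\log k)^{1/3}\log n\right) \ .
\]

For Corollary~\ref{c:budget}, run this algorithm for every $k \le |E|$ for which the Cut-LP has a solution within the budget,
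and return the output of largest edge-connectivity. One of the values tried is $k^*$.

\begin{thebibliography}{99}

\bibitem{A}
D.~Adjiashvili.
Beating approximation factor two for weighted tree augmentation with bounded costs.
{\em ACM Trans. Algorithms}, 15(2), 2019.

\bibitem{BBGS}
A.~Berger, V.~Bonifaci, F.~Grandoni, and G.~Sch\"afer.
Budgeted matching and budgeted matroid intersection via the gasoline puzzle.
{\em Math. Program.}, 128:355--372, 2011.

\bibitem{CVZ}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Multi-budgeted matchings and matroid intersection via dependent rounding.
In {\em SODA}, 2011.

\bibitem{EG}
J.~Edmonds and R.~Giles.
A min-max relation for submodular functions on graphs.
{\em Ann. Discrete Math.}, 1:185--204, 1977.

\bibitem{FJ}
G.~N. Frederickson and J.~J\'aJ\'a.
Approximation algorithms for several graph augmentation problems.
{\em SIAM J. Comput.}, 10(2):270--283, 1981.

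\bibitem{FKK}
C.-H. Fu, N.~Klein, and Z.~K. Koh.
From fractional 3-edge-connectivity to 2-edge-connectivity.
arXiv:2612.04536, 2026.

\bibitem{GGTW}
H.~N. Gabow, M.~X. Goemans, \'E.~Tardos, and D.~P. Williamson.
Approximating the smallest $k$-edge connected spanning subgraph by LP-rounding.
{\em Networks}, 53(4):345--357, 2009.

\bibitem{HY}
M.~Hajiaghayi and C.~Yun.
Breaking long-standing barriers for minimum strongly connected spanning subgraphs.
arXiv:2611.35563, 2026.

\bibitem{HKZ}
D.~E. Hershkowitz, N.~Klein, and R.~Zenklusen.
Ghost value augmentation for $k$-edge-connectivity.
In {\em STOC}, 2024.

\bibitem{J}
K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem.
{\em Combinatorica}, 21(1):39--60, 2001.

\bibitem{KK}
N.~Karmarkar and R.~M. Karp.
An efficient approximation scheme for the one-dimensional bin-packing problem.
In {\em FOCS}, 1982.

\bibitem{KS}
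N.~Kumar and C.~Swamy.
Almost tight additive guarantees for $k$-edge-connectivity.
In {\em FOCS}, pages 205--219, 2025.

\bibitem{LOS}
B.~Laekhanukit, S.~Oveis Gharan, and M.~Singh.
A rounding by sampling approach to the minimum size $k$-arc connected subgraph problem.
In {\em ICALP}, 2012.

\bibitem{M81}
W.~Mader.
On a property of $n$-edge-connected digraphs.
{\em Combinatorica}, 1(4):385--386, 1981.

\bibitem{M82}
W.~Mader.
Konstruktion aller $n$-fach kantenzusammenh\"angenden Digraphen.
{\em European J. Combin.}, 3:63--67, 1982.

\bibitem{MT}
V.~Melkonian and \'E.~Tardos.
Algorithms for a network design problem with crossing supermodular demands.
{\em Networks}, 43(4):256--265, 2004.

\bibitem{N}
Z.~Nutov.
Improved bicriteria approximation for $k$-edge-connectivity.
arXiv:2507.10125, 2025.

\bibitem{NC}
Z.~Nutov and R.~Cohen.
Bicriteria approximation for $k$-edge-connectivity.
In {\em ESA}, pages 66:1--66:17, 2025.

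\bibitem{P}
D.~Pritchard.
$k$-edge-connectivity: approximation and LP relaxation.
In {\em WAOA}, pages 225--236, 2010.

\bibitem{S84}
A.~Schrijver.
Total dual integrality from directed graphs, crossing families, and sub- and supermodular functions.
In {\em Progress in Combinatorial Optimization}. Academic Press, 1984.

\bibitem{S03}
A.~Schrijver.
{\em Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{SL}
M.~Singh and L.~C. Lau.
Approximating minimum bounded degree spanning trees to within one of optimal.
{\em J. ACM}, 62(1), 2015.

\end{thebibliography}

\end{document}
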